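# Sharp smoothing of generalized Fisher informations along the JKO scheme for 1-homogeneous diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caillet and Santambrogio proved that generalized Fisher informations, and the Lipschitz constant of $\log\rho$, do not increase along the JKO scheme for $\partial_t\rho=\operatorname{div}(\rho\nabla c^*(\nabla\log\rho))$ on a convex domain. We show that the scheme creates such bounds from an arbitrary initial measure, uniformly in the time step. For power costs, every radial convex Fisher information is at most its value on the discrete Barenblatt solution, and this is sharp on every convex body. Versions of the comparison hold for anisotropic, non-homogeneous and relativistic costs. If $(c^*)^{1/q}$ is convex for some $q>1$, then $\log\rho$ becomes Lipschitz, at a rate that is optimal for power costs.

## 1. Setting and results

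Let $\Omega\subset\mathbb R^d$ be compact and convex, with nonempty interior $\Omega^\circ$. Let $K:\mathbb R^d\to[0,\infty)$ be convex, with $K(0)=0$ and $K(\xi)\to\infty$ as $|\xi|\to\infty$. The cost is the Legendre transform $c=K^*$, which may take the value $+\infty$. No smoothness or symmetry is assumed.

For $h>0$ put $c_h(z)=hc(z/h)$. For a probability measure $g$ on $\Omega$, let $\Pi g$ be the unique minimizer of
$$\rho\longmapsto \int\rho\log\rho\,dx+\min_\gamma\int c_h(y-x)\,d\gamma(x,y),$$
where $\gamma$ has marginals $\rho$ and $g$. The JKO scheme $\rho_{k+1}=\Pi\rho_k$ discretizes the no-flux problem for
$$\partial_t\rho=\operatorname{div}\big(\rho\,\nabla K(\nabla\log\rho)\big).\tag{1}$$

For convex $H:\mathbb R^d\to[0,\infty)$, the generalized Fisher information is $I_H(\rho)=\int H(\nabla\log\rho)\,d\rho$ when $\log\rho$ is Lipschitz. For other densities we use the usual extension
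$$I_H(\rho)=\sup\int(\phi-\operatorname{div}\zeta)\,d\rho,\tag{2}$$
taken over $\phi\in C_c(\Omega^\circ)$ and $\zeta\in C^1_c(\Omega^\circ;\mathbb R^d)$ with $\phi(x)+\zeta(x)\cdot\xi\le H(\xi)$ for all $x,\xi$. It is monotone in $H$, and sublinear and weakly lower semicontinuous in $\rho$.

### Previous results

*Propagation.* For radial, strictly convex $C^1$ costs and radial convex $H$, Caillet and Santambrogio [4, Theorem 3.2] proved $I_H(\rho_k)\le I_H(\rho_0)$. Hence BV and Sobolev bounds are propagated, as are moduli of continuity of $\log\rho$. They extended these consequences to relativistic costs. The quadratic case is due to Di Marino and Santambrogio [10], and the tool is the five gradients inequality [8, 2, 9]. Caillet and Coudreuse [3] obtained a dissipation term in the presence of a convex potential, but that term vanishes for (1). These estimates give nothing when $I_H(\rho_0)=\infty$.

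*Smoothing for the scheme.* For the quadratic cost on the torus, Coudreuse [6], improving work of P. W. Y. Lee, proved a Li–Yau–Hamilton inequality. It gives Lipschitz bounds for arbitrary data. For the quadratic cost and $d\le2$, on cubes and a few other simple domains, he proved a Li–Yau inequality and local $L^\infty$ bounds [7].

*Continuous time.* For $K=|\xi|^q/q$, the Li–Yau inequality of Kotschwar and Ni [14] and the concavity of entropy power [16] give the sharp bound for the single choice $H=K$. For the linear heat equation on $\mathbb R^d$, Jensen's inequality compares every $I_H$ with its Gaussian value. Koirala [13] proved a convex-order comparison for base-point derivatives of linear heat kernels along Ricci flow.

### New results

Fix $q\ge1$ such that
$$R:=(qK)^{1/q}\ \text{ is convex},\tag{A}$$
and put $p=q/(q-1)$ if $q>1$. Every $K$ satisfies (A) with $q=1$. The function $\|\xi\|^q/q$ satisfies it for any norm. The condition is stable under sums, so $\sum_i|\xi_i|^{q_i}$ and $|\xi|^{q_1}+|\xi|^{q_2}$ satisfy it with $q=\min q_i$. From (A) we get
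$$K(\theta\xi)\le\theta^qK(\xi)\quad(0\le\theta\le1),\qquad |\xi|^q\le C(1+K(\xi)).\tag{3}$$

Given $\tau_0\ge0$, define $\tau_{k+1}\ge h$ by
$$\tau_{k+1}\,(1-h/\tau_{k+1})^q=\tau_k.$$
With $\theta_k=1-h/\tau_{k+1}$ we have $\tau_{k+1}-\tau_k=h(1-\theta_k^q)/(1-\theta_k)\in[h,qh]$. Hence $\theta_k\ge k/(k+1)$, and
$$\tau_k\ge\tau_0+kh,\qquad \tau_k\to\tau_0+qt\quad\text{as }h\to0,\ kh\to t>0.\tag{4}$$

For $q>1$, let $Y$ be a random variable with the Gamma law
$$dm(y)\propto y^{d/p-1}e^{-y/(p-1)}\,dy\quad\text{on }(0,\infty).$$
When $K=|\xi|^q/q$, this is the law of $\tau K(\nabla\log G_\tau)$ under the probability density
$$G_\tau(x)\propto\exp\big(-|x|^p/(p\tau^{p-1})\big)\quad\text{on }\mathbb R^d,$$
and $G_{qt}$ is the Barenblatt solution of (1). Let $\mathcal F$ be the set of convex $F:[0,\infty)\to[0,\infty)$ with $F(0)=0$.

**Theorem 1 (sharp comparison).** Assume (A), and consider the following statements.

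- **(a)** $\tau_kI_K(\rho_k)\le d/q$.
- **(b)** (For $q>1$.) $I_{F(\tau_kK)}(\rho_k)\le\mathbb E\,F(Y)$ for all $F\in\mathcal F$.
- **(c)** (For $q>1$ and $K$ positively $q$-homogeneous.) $I_{F((\tau_kK)^{1/q})}(\rho_k)\le\mathbb E\,F(Y^{1/q})$ for all $F\in\mathcal F$.

If $\tau_0=0$, they hold for every probability measure $\rho_0$, every $h>0$ and every $k\ge1$. If $\tau_0>0$ and $\rho_0$ is a density, each of them holds for all $k$ provided it holds for $k=0$.

For $c=|z|^p/p$, part (c) says that $I_H(\rho_k)\le\int_{\mathbb R^d}H(\nabla\log G_{\tau_k})\,dG_{\tau_k}$ for every radial convex $H$. In particular,
$$\int|\nabla\log\rho_k|^s\,d\rho_k\le\Big(\frac p{\tau_k}\Big)^{s/q}\,\frac{\Gamma(d/p+s/q)}{\Gamma(d/p)}\qquad(s\ge1).$$
For the relativistic heat equation, $K=\sqrt{1+|\xi|^2}-1\ge|\xi|-1$, so (a) gives
$$|D\rho_k|(\Omega^\circ)\le1+\frac d{kh}.\tag{5}$$

**Theorem 2 (Lipschitz regularization).** Assume (A) with $q>1$. There is $C=C(\Omega,K,q)$ such that, for every probability measure $\rho_0$, every $h>0$ and every $k\ge1$,
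$$\|K(\nabla\log\rho_k)\|_{L^\infty(\Omega)}\le C\min(kh,1)^{-p}.$$
Consequently $\operatorname{Lip}(\log\rho_k)\le C\min(kh,1)^{1-p}$.

So when $q>1$, bounds of all four types in [4, Theorem 3.2] hold at positive times, uniformly in $h$, with no hypothesis on $\rho_0$.

**Corollary 3.** Let $h\to0$ and $kh\to t>0$. Then the densities $\rho_k$ are precompact in $L^1(\Omega)$, and in $C(\Omega)$ if $q>1$. Every limit $\rho(t)$ satisfies the bounds of Theorems 1 and 2, with $\tau_k$ replaced by $\tau_0+qt$ and $kh$ by $t$.

*Proof.* Compactness follows from (a), (3) and Theorem 2. By (4) and lower semicontinuity, the bounds of Theorem 1 hold in the limit with any $\tau<\tau_0+qt$. Let $\tau\uparrow\tau_0+qt$. The bound of Theorem 2 is a convex constraint on $\nabla\log\rho_k$, so it passes to the limit too. ∎

The corollary applies to the solutions of (1) constructed as limits of the scheme in [1], [5] and [15]. To my knowledge, (b) and (c) are new for nonlinear equations even in continuous time. Section 6 shows that the estimates are sharp.

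## 2. Preliminaries

Since $c_h$ is bounded on a small ball $B_r$, spreading each point $y$ uniformly over $\Omega\cap B_r(y)$ gives a competitor of finite energy. So $\Pi g$ exists by the direct method, and it is unique by strict convexity of the entropy. The following optimality condition is classical.

**Lemma 4.** Suppose $c$ is finite. Then $\Pi g=e^u$, where $u$ and a second function $\psi$ satisfy
$$u(x)=\max_{y\in\Omega}\{\psi(y)-c_h(y-x)\},\qquad\psi(y)=\min_{x\in\Omega}\{u(x)+c_h(y-x)\}.$$
Optimal plans are concentrated on the contact set $\{\psi(y)-u(x)=c_h(y-x)\}$.

*Proof.* By Kantorovich duality and the minimax theorem, the minimal value equals the supremum of $\int\psi\,dg-\log\int e^u$ over continuous pairs with $\psi(y)-u(x)\le c_h(y-x)$. By Arzelà–Ascoli, the supremum is attained at a pair as in the statement, with $\int e^u=1$. For any competitor $(\rho,\gamma)$,
$$\int\rho\log\rho+\int c_h\,d\gamma-\int\psi\,dg=\int\rho\log(\rho e^{-u})+\int(c_h-\psi+u)\,d\gamma.\tag{6}$$
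Both terms on the right are nonnegative, so both vanish at the optimum. ∎

**Lemma 5 (stability).** Let $K_n\ge K$ be finite convex functions converging locally uniformly to $K$, with JKO maps $\Pi_n$. If $g_n\to g$ in total variation, then $\Pi_ng_n\rightharpoonup\Pi g$.

*Proof.* Let $\gamma$ be an optimal plan for $\rho=\Pi g$. Multiply it by $\frac{d(g\wedge g_n)}{dg}(y)$, and spread the remaining mass $(g_n-g)_+$ as above. The new first marginal is at most $\rho+o(1)$ and tends to $\rho$ in $L^1$, so its entropy converges. Since $K_n^*\le c$ and $c\ge0$, the upper limit of the minimal values is at most the minimal value for $(K,g)$.

Conversely, put $c^M(z)=\max_{|\xi|\le M}(\xi\cdot z-K(\xi))$. These functions are continuous and increase to $c$, and $K_n^*\ge c^M-o(1)$ uniformly for each $M$. Together with lower semicontinuity of the entropy, this shows that every weak limit of optimal plans is optimal for $(K,g)$. Uniqueness concludes the proof. ∎

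Fix a probability density $\eta\in C_c^\infty(\Omega^\circ)$. For $0<s<1$ define the smooth function
$$S_sf(x)=\int f\big((1-s)x+sw\big)\,\eta(w)\,dw,\qquad x\in\Omega.$$

**Lemma 6.** Every probability density $g$ is the $L^1$ limit of log-Lipschitz probability densities $g_s$ such that $I_H(g_s)\le I_H(g)$ for all convex $H\ge0$ with $H(0)=0$.

*Proof.* Take $g_s=(1-s)^{d+1}S_sg+m_s$, where the constant $m_s>0$ restores the mass. Then $g_s\to g$ in $L^1$ as $s\to0$.

Let $g^w(x)=(1-s)^dg((1-s)x+sw)$. A change of variables in (2), together with $H((1-s)\xi)\le H(\xi)$, gives $I_H(g^w)\le I_H(g)$. The claim follows because $I_H$ is sublinear and vanishes on constants. ∎

**Smoothing the cost.** Let $\omega$ be an even mollifier, $\varepsilon=1/n$, and
$$R_n=R*\omega_\varepsilon+\varepsilon(1+|\xi|^2),\qquad K_n=R_n^q/q.$$
Then $K_n$ is smooth and uniformly convex, $K_n\ge K$, and $K_n\to K$ locally uniformly. Convexity of $R_n$ gives
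$$\xi\cdot\nabla K_n\ge qK_n-R_n(0)R_n^{q-1}\ge qK_n-R_n(0)(1+qK_n),\qquad R_n(0)\to0.\tag{7}$$
Put $Q_n=\langle(D^2K_n)^{-1}\nabla K_n,\nabla K_n\rangle$.

**Lemma 7.** Let $q>1$.

1. $Q_n\le pK_n$.
2. If $K$ is positively $q$-homogeneous, then $Q_n\to pK$ locally uniformly on $\mathbb R^d\setminus\{0\}$.
3. For fixed $g$ and $h$, the functions $\log\Pi_ng$ are equi-Lipschitz and converge uniformly to $\log\Pi g$.

*Proof.* (1) We have
$$D^2K_n\ge(q-1)R_n^{q-2}\nabla R_n\otimes\nabla R_n=\frac{\nabla K_n\otimes\nabla K_n}{pK_n}.$$
Test this with the vector $(D^2K_n)^{-1}\nabla K_n$.

(2) Here $R$ is Lipschitz and 1-homogeneous, so
$$(R*\omega_\varepsilon)(t\xi)=tR(\xi)+\int[R(\xi-\varepsilon w)-R(\xi)]\,t^{d+1}\omega(tw)\,dw.$$
Near $t=1$, the last term and its $t$-derivatives are $O(\varepsilon)$. Hence $\xi\cdot\nabla K_n\to qK$ and $\langle D^2K_n\xi,\xi\rangle\to q(q-1)K$, locally uniformly away from $0$. For any vector $e$ we have $Q_n\ge2e\cdot\nabla K_n-\langle D^2K_ne,e\rangle$. With $e=(p-1)\xi$, the right side tends to $pK$. Combine this with part 1.

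(3) By the growth bound in (3), $c$ is finite. The convex functions $K_n^*$ lie between $-K_n(0)$ and $c$, so they are locally equi-Lipschitz. Apply Lemmas 4 and 5. ∎

## 3. A weighted five gradients inequality

In this section only, $K$ is any smooth uniformly convex function, such as $K_n$. Write
$$\mathcal LH=\operatorname{tr}\big((D^2K)^{-1}D^2H\big).$$

**Proposition 8.** Let $H=\Psi\circ K$ be convex, with $\Psi\in C^2$ and $\Psi'\ge0$. Let $a:\Omega\to\mathbb R$ be Lipschitz, let $\theta\ge0$, and let $\rho=e^u=\Pi g$ with $\log g$ Lipschitz. Then, with $H$ and its derivatives evaluated at $\xi=\nabla u$ on the left,
$$\int\Big[\theta H+(a^2-\theta)\,\xi\cdot\nabla H+2a\nabla a\cdot\nabla H-\frac{(a-\theta)^2}h\mathcal LH\Big]d\rho\le\theta\int H(\theta\nabla\log g)\,dg.\tag{8}$$
For $\theta=0$, this holds for every probability measure $g$, with right side $0$.

The case $a=\theta=1$ is the monotonicity estimate of [4, 10], and Step 3 below adapts their argument. The gain comes from moving the two contact points at different speeds, a device familiar from viscosity solutions [11].

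*Proof.* By Lemma 4, $u$ and $\psi$ are Lipschitz, $u$ is semiconvex and $\psi$ is semiconcave. Let $D^2u$ and $D^2\psi$ be their Alexandrov Hessians. At a contact pair $(x,y)$, each of $\nabla u(x)$ and $\nabla\psi(y)$ equals $\nabla c((y-x)/h)$, provided the point concerned is an interior point of differentiability. Hence, almost everywhere,
$$x+h\nabla K(\nabla u(x))\in\Omega,\qquad y-h\nabla K(\nabla\psi(y))\in\Omega.\tag{9}$$

*Step 1: integration by parts.* We claim that for Lipschitz $f\ge0$,
$$\int\nabla f\cdot\nabla H(\nabla u)\le-\int f\operatorname{tr}\big(D^2H(\nabla u)D^2u\big),\tag{10}$$
$$\int\nabla f\cdot\nabla H(\nabla\psi)\ge-\int f\operatorname{tr}\big(D^2H(\nabla\psi)D^2\psi\big).\tag{11}$$

Suppose first that $f$ has compact support in $\Omega^\circ$. Then equality holds for mollifications of $u$ and $\psi$. The traces converge almost everywhere. They are uniformly bounded below in (10) and above in (11), so Fatou's lemma gives the claim.

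For general $f$, apply this to $f\chi_\delta$, where
$$\chi_\delta=\min\{1,(\operatorname{dist}(\cdot,\partial\Omega)/\delta-1)_+\}.$$
The distance to the boundary is concave on $\Omega$. So $\nabla\chi_\delta(x)\cdot(x'-x)\ge-2$ for a.e. $x$ and all $x'\in\Omega$. Since $\nabla H=\Psi'(K)\nabla K$, (9) gives
$$\nabla\chi_\delta\cdot\nabla H(\nabla u)\ge-C,\qquad\nabla\chi_\delta\cdot\nabla H(\nabla\psi)\le C,$$
with $C$ independent of $\delta$. These terms vanish outside a set whose measure tends to $0$. Letting $\delta\to0$ proves (10) and (11). Taking $f=1$ shows that both traces are integrable.

*Step 2: second-order condition.* Let $\gamma$ be an optimal plan. For $\gamma$-a.e. $(x,y)$, the point $x$ is an interior point where $u$ is twice differentiable. If $\theta>0$, the same holds for $y$ and $\psi$. Put $a=a(x)$ and $\xi=\nabla u(x)$. For each vector $e$, the function
$$s\mapsto c_h\big(y-x+s(\theta-a)e\big)-\psi(y+s\theta e)+u(x+sae)$$
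is nonnegative and vanishes at $s=0$. Therefore
$$\theta^2D^2\psi(y)\le a^2D^2u(x)+\frac{(a-\theta)^2}h\,(D^2K(\xi))^{-1},$$
where the left side is $0$ if $\theta=0$.

Take the trace against $D^2H(\xi)\ge0$ and integrate against $\gamma$. Using (10) with $f=a^2\rho$ and (11) with $f=g$, we obtain
$$\int\nabla(a^2\rho)\cdot\nabla H(\nabla u)-\int\frac{(a-\theta)^2}h\,\mathcal LH(\nabla u)\,d\rho\le\theta^2\int\nabla g\cdot\nabla H(\nabla\psi).\tag{12}$$
If $\theta=0$, then (11) is not needed, and (12) is already (8).

*Step 3: convexity.* We have
$$H(\theta\nabla\log g)\ge H(\nabla\psi)+\nabla H(\nabla\psi)\cdot(\theta\nabla\log g-\nabla\psi).$$
The law of $\nabla\psi$ under $g$ equals the law of $\nabla u$ under $\rho$. Integrating against $\theta g$ therefore gives
$$\theta^2\int\nabla g\cdot\nabla H(\nabla\psi)\le\theta\int H(\theta\nabla\log g)\,dg-\theta\int(H-\xi\cdot\nabla H)\,d\rho.$$
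Insert this in (12). ∎

## 4. Proof of Theorem 1

We reduce the theorem to a maximum principle on the half-line. Let $\mathcal T$ be the set of functions
$$F(r)=\int(r-s)_+\varphi(s)\,ds,\qquad 0\le\varphi\in C_c^\infty(0,\infty).$$

**Lemma 9.** Let $\mathcal BF=\alpha F''+\beta F'$, where $\alpha>0$ and $\beta$ are smooth on $(0,\infty)$, and $\beta$ is convex and $O(r)$ at infinity. Let $\nu$ be a probability measure with a positive density on $(0,\infty)$ and finite mean, such that $\int\mathcal BF\,d\nu=0$ for all $F\in\mathcal T$.

Suppose that $\mu$ is a compactly supported probability measure on $[0,\infty)$, that $0\le\theta<1$, and that
$$\int\big(\theta F-(1-\theta)\mathcal BF\big)\,d\mu\le\theta\int F\,d\nu\qquad\text{for all }F\in\mathcal T.$$
Then $\int F\,d\mu\le\int F\,d\nu$ for all $F\in\mathcal F$.

*Proof.* Put $C_\mu(s)=\int(r-s)_+\,d\mu(r)$, and define $C_\nu$ likewise. Every $F\in\mathcal F$ is a positive mixture of the functions $(r-s)_+$ with $s\ge0$, so it suffices to prove $C_\mu\le C_\nu$.

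Since $C_\mu$ has compact support and $C_\nu>0$, the ratio $C_\mu/C_\nu$ attains a maximum $\lambda$ on $[0,\infty)$. Suppose $\lambda>1$. Set
$$\sigma=\mu-\lambda\nu,\qquad E=C_\mu-\lambda C_\nu\le0,$$
and let $s_0$ be the largest zero of $E$.

The right derivative is $E'(s)=-\sigma((s,\infty))$, and $E''=\sigma$ on $(0,\infty)$. Since $E'(0)\ge\lambda-1>0$, we have $s_0>0$. The left derivative at $s_0$ is nonnegative and $E'$ can only jump upwards, so $E'(s_0)\ge0$.

With $\kappa=\theta/(1-\theta)$, the hypotheses give $\int\mathcal BF\,d\sigma\ge\kappa\int F\,d\sigma$ for $F\in\mathcal T$. By Fubini's theorem this means that, as measures in $s>0$,
$$\alpha E''+\int_{(s,\infty)}\beta\,d\sigma\ge\kappa E.$$
Taylor's formula, together with $\beta''\ge0$ and $E\le0$, gives
$$\int_{(s,\infty)}\beta\,d\sigma=-\beta E'+\beta'E+\int_s^\infty\beta''E\le-\beta E'+\beta'E.$$
Hence $\alpha E''-\beta E'\ge(\kappa-\beta')E$.

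Let $w>0$ solve $w'=-\beta w/\alpha$. Then $(wE')'\ge-C|E|$ on $(s_0,s_0+1]$. For $\delta\le1$ put $M_\delta=\max_{[s_0,s_0+\delta]}|E|$. Integrating twice from $s_0$, and using $E(s_0)=0$, $E'(s_0)\ge0$ and $E\le0$, we get $M_\delta\le C'\delta^2M_\delta$. So $M_\delta=0$ for small $\delta$, which contradicts the choice of $s_0$. ∎

*Proof of Theorem 1.* It suffices to treat one step. Write $g=\rho_k$, $\rho=\Pi g$, $\tau=\tau_{k+1}$ and $\theta=1-h/\tau$, so that $\theta^q\tau=\tau_k$.

If $\tau_k=0$, then $\theta=0$, the measure $g$ is arbitrary, and all terms below that contain $g$ are zero. Otherwise $g$ is a density satisfying the statement at index $k$. By Lemmas 5 and 6 and lower semicontinuity, we may then assume that $\log g$ is Lipschitz.

Let $\rho^n=e^{u^n}=\Pi_ng$. Proposition 8 for $K_n$, with $a=1$, reads
$$\int\Big[\theta H+(1-\theta)\Big(\xi\cdot\nabla H-\frac1\tau\mathcal LH\Big)\Big]d\rho^n\le\theta\int H(\theta\nabla\log g)\,dg.\tag{13}$$

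**(a)** Take $H=K_n$, so that $\mathcal LH=d$. By (3), the right side of (13) is at most
$$\theta^{1+q}I_K(g)+o(1)\le\frac{\theta d}{q\tau}+o(1).$$
By (7),
$$\big(\theta+(1-\theta)q-o(1)\big)\,I_{K_n}(\rho^n)\le\big(\theta+(1-\theta)q\big)\frac d{q\tau}+o(1).$$
Since $K\le K_n$ and $\rho^n\rightharpoonup\rho$, we get $I_K(\rho)\le d/(q\tau)$.

**(b)** Let $\mu_n$ be the law of $\tau K_n(\nabla u^n)$ under $\rho^n$. By Lemma 7, these laws are supported in one compact interval. Pass to a subsequence with $\mu_n\rightharpoonup\mu$. By lower semicontinuity,
$$I_{\Phi(\tau K)}(\rho)\le\int\Phi\,d\mu\tag{14}$$
whenever $\Phi\ge0$ is continuous and nondecreasing and $\Phi(\tau K)$ is convex.

Take $H=\Phi(\tau K_n)$ with $\Phi\in\mathcal T$, and write $y=\tau K_n(\xi)$. By (7) and Lemma 7, uniformly for bounded $\xi$,
$$\xi\cdot\nabla H\ge qy\,\Phi'(y)-o(1),\qquad\frac1\tau\mathcal LH=d\,\Phi'(y)+\tau Q_n\Phi''(y)\le d\,\Phi'(y)+py\,\Phi''(y).\tag{15}$$
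Define
$$\mathcal A\Phi=py\,\Phi''+(d-qy)\,\Phi'.$$
Letting $n\to\infty$ in (13) and using (3), we obtain
$$\int\big(\theta\Phi-(1-\theta)\mathcal A\Phi\big)\,d\mu\le\theta\,I_{\Phi(\tau_kK)}(g)\le\theta\int\Phi\,dm.\tag{16}$$
The density of $m$ satisfies $m\,\mathcal A\Phi=(py\,m\,\Phi')'$, so $\int\mathcal A\Phi\,dm=0$. The drift $d-qy$ is convex. Lemma 9 and (14) prove (b).

**(c)** Keep the same $\mu$, and take $\Phi(y)=F(y^{1/q})$ with $F\in\mathcal T$. Then $H=F((\tau/q)^{1/q}R_n)$ is convex and $\Phi'\ge0$.

Now $\Phi''$ may be negative. However, $\Phi$ vanishes near $0$, so by part 2 of Lemma 7 the last inequality in (15) holds up to $o(1)$. Thus (16) still holds, and so does $\int\mathcal A\Phi\,dm=0$. In the variable $r=y^{1/q}$,
$$\mathcal A\Phi=\frac p{q^2}\,r^{2-q}F''(r)+\Big(\frac{d-1}q\,r^{1-q}-r\Big)F'(r).$$
This drift is also convex. Apply Lemma 9 to the images of $\mu$ and $m$ under $y\mapsto y^{1/q}$, and conclude with (14). ∎

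## 5. Proof of Theorem 2

The proof is an iteration of De Giorgi type. Theorem 1 provides the starting point, and a nonconstant weight $a$ in (8) provides the gain.

Fix $k$. Put $T=\min(kh,1)$, $\Lambda=T^{1-p}\ge1$, $u_i=\log\rho_i$, and
$$X_i(L)=\int\big(K(\nabla u_i)-L\big)_+\,d\rho_i\qquad(i\ge1).$$
Constants $C$ depend only on $\Omega$, $K$ and $q$. Call a function $u$ *$(L,\varepsilon)$-flat* if there is $v\in C^1(\Omega)$ with
$$K(\nabla v)\le L,\qquad 0\le u-v\le\varepsilon.$$

### Step 1. Preliminary bounds

Let $b=T/(4(p-1))$. We claim that, for $ih\ge T/2$,
$$X_i(L)\le2^{d/p}b^{-1}e^{-bL},\qquad u_i\ge-C\Lambda,\qquad[u_i]_{C^{1/2}}\le C\Lambda.\tag{17}$$

Write $u=u_i$. Theorem 1(b) with $\tau_0=0$, together with $\tau_i\ge T/2$, gives
$$\int e^{bK(\nabla u)+u}\,dx\le\mathbb E\,e^{Y/(2(p-1))}=2^{d/p}.$$
This proves the first bound.

Let $w=f(u)$, where $f(0)=0$ and $f'(r)=(1+r_-)^{-1/q}$. By (3),
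$$bK(\nabla w)\le\frac{bK(\nabla u)}{1+u_-}\le1+\big(bK(\nabla u)+u\big)_+.$$
So $\int e^{bK(\nabla w)}dx\le C$, and hence $\|\nabla w\|_{L^{2d}}\le CT^{-1/q}$. Morrey's inequality gives $[w]_{C^{1/2}}\le CT^{-1/q}$.

Since $\int e^u=1$, the function $u$ takes the value $-\log|\Omega|$ somewhere. Hence $|w|\le CT^{-1/q}$. Where $u<0$ we have $w=-p((1+u_-)^{1/p}-1)$, so $1+u_-\le CT^{-p/q}=C\Lambda$. Finally,
$$[u]_{C^{1/2}}\le(C\Lambda)^{1/q}[w]_{C^{1/2}}\le C\Lambda.$$

### Step 2. Flatness at scale $h$ gives a gradient bound

We claim that if $u=\log\Pi g$ is $(L,\varepsilon)$-flat, then
$$K(\nabla u)\le C(L+\varepsilon/h)\quad\text{a.e.}\tag{18}$$

Let $x$ be an interior point of differentiability, let $\xi=\nabla u(x)$, and let $y=x+hz$ be in contact with $x$. The function $x'\mapsto u(x')+c_h(y-x')$ is minimal at $x$. So $\xi\in\partial c(z)$, that is, $z\in\partial K(\xi)$.

We may assume $r:=R(\xi)>0$. Then $r^{1-q}z\in\partial R(\xi)$ and $z\cdot\xi=c(z)+r^q/q$. Hence, for all $\xi'$,
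$$z\cdot\xi'\le c(z)-r^q/p+r^{q-1}R(\xi').$$
Divide by $2$, subtract $K(\xi')=R(\xi')^q/q$, and use Young's inequality. This gives
$$c(z/2)\le\tfrac12c(z)-\kappa K(\xi),\qquad\kappa=\tfrac qp\big(\tfrac12-2^{-p}\big)>0.$$

At the midpoint $x'=x+hz/2\in\Omega$, minimality gives
$$u(x')-u(x)\ge h\big(c(z)-c(z/2)\big)\ge h\big(\tfrac12c(z)+\kappa K(\xi)\big).$$
Flatness and the inequality $\nabla v\cdot z\le L+c(z)$ give
$$u(x')-u(x)\le\varepsilon+\tfrac h2\big(L+c(z)\big).$$
Comparing the two proves (18).

### Step 3. Flatness forces the excess to decay

Let $l\ge1$, $g=\rho_l$ and $\rho^n=e^{u^n}=\Pi_ng$. Proposition 8 with $a=\theta=1$, applied to smooth approximations of $(\cdot-L)_+$, gives
$$\int\big(K_n(\nabla u^n)-L\big)_+\,d\rho^n\le X_l(L)+o(1).\tag{19}$$
In particular, $X_l(L)$ is nonincreasing in $l$.

Let $L\ge1$, $0<\delta\le1$ and $i,N\ge1$. We claim that if $u_{i+1},\dots,u_{i+N}$ are $(L+\delta,\varepsilon)$-flat, then
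$$X_{i+N}(L+3\delta)\le\varepsilon\Big(\frac1{Nh}+\frac{CL}{\delta^2}\Big)X_i(L).\tag{20}$$

Choose $\Phi\in\mathcal T$ such that $\Phi''$ is supported in $[L+2\delta,L+3\delta]$, is at most $2/\delta$, and has integral $1$. Then
$$(y-L-3\delta)_+\le\Phi(y)\le(y-L)_+,\qquad d\,\Phi'+py\,\Phi''\le CL\delta^{-2}(y-L)_+.\tag{21}$$

Fix $l\in\{i,\dots,i+N-1\}$, and let $v$ witness the flatness of $u_{l+1}$. For large $n$ we have $K_n(\nabla v)\le L+2\delta$. By Lemma 7, we also have
$$a:=1+\frac h{2\varepsilon}\Big(u^n-v+\frac\varepsilon2\Big)\in[1,1+h].$$
Apply (8) for $K_n$ with this $a$, with $\theta=1$ and with $H=\Phi(K_n)$. We estimate the three terms that follow $H$.

- We have $(a^2-1)\,\xi\cdot\nabla H\ge0$, because $\xi\cdot\nabla K_n\ge K_n(\xi)-K_n(0)\ge0$ wherever $\Phi'(K_n)\neq0$.
- By convexity of $K_n$ and of $\Phi$,
$$2a\nabla a\cdot\nabla H=\frac{ah}\varepsilon\,\Phi'(K_n)\,\nabla K_n\cdot(\xi-\nabla v)\ge\frac h\varepsilon\,\Phi'(K_n)(K_n-L-2\delta)\ge\frac h\varepsilon H.$$
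- By Lemma 7 and (21), $\dfrac{(a-1)^2}h\,\mathcal LH\le ChL\delta^{-2}(K_n-L)_+$.

Using (19) and letting $n\to\infty$, we get
$$\Big(1+\frac h\varepsilon\Big)I_{\Phi(K)}(\rho_{l+1})\le I_{\Phi(K)}(\rho_l)+ChL\delta^{-2}X_l(L).$$
Sum over $l$. The bounds on $\Phi$ in (21) and the monotonicity of $X_l$ give (20).

### Step 4. Small excess gives flatness

Let $lh\ge T/2$ and $0<s<1$. Since $\nabla S_su_l=(1-s)S_s\nabla u_l$, Jensen's inequality gives
$$K(\nabla S_su_l)\le L+\|\eta\|_\infty\,s^{-d}\int\big(K(\nabla u_l)-L\big)_+\,dx.$$
By (17), $\rho_l\ge e^{-C\Lambda}$ and $|S_su_l-u_l|\le C\Lambda\sqrt s$. Take $v$ to be $S_su_l$ minus a constant. We find that, with $M=e^{C\Lambda}$ for a suitable $C$,
$$u_l\ \text{ is }\ \big(L+Ms^{-d}X_l(L),\ M\sqrt s\,\big)\text{-flat}.\tag{22}$$

### Step 5. Iteration

Suppose first that $h>T/4$. By (17), $u_k$ is $(0,C\Lambda)$-flat, with $v$ constant. So (18) gives $K(\nabla u_k)\le C\Lambda/T=CT^{-p}$.

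Now let $h\le T/4$. Put $N_j=\lfloor2^{-j}T/(8h)\rfloor$, and let $J\ge0$ be the first index with $N_J=0$. Then
$$N_jh\ge2^{-j}T/16\quad(j<J),\qquad2^{-J}<8h/T.$$
Set $i_0=\lceil T/(2h)\rceil$ and $i_{j+1}=i_j+N_j$. Then $i_Jh\le T/2+h+T/4\le T$, so $i_J\le k$.

For $A\ge1$ and $s_0\in(0,1)$ to be chosen, set
$$L_0=AT^{-p},\qquad L_{j+1}=L_j+3\cdot2^{-j},\qquad s_j=16^{-j}s_0.$$
Note that $L_j\le L_0+6$. We prove by induction that
$$X_{i_j}(L_j)\le M^{-1}2^{-j}s_j^d\qquad(0\le j\le J).\tag{23}$$

If (23) holds for $j$, then by (22) and monotonicity, every $u_l$ with $l\ge i_j$ is $(L_j+2^{-j},\,4^{-j}M\sqrt{s_0})$-flat. If $j<J$, then (20) with $\delta=2^{-j}$ gives
$$X_{i_{j+1}}(L_{j+1})\le C_1L_0M\sqrt{s_0}\;X_{i_j}(L_j),$$
where $C_1\ge1$ is independent of $A$, $s_0$ and $j$. The induction step therefore holds with
$$\sqrt{s_0}=(2\cdot16^dC_1L_0M)^{-1}.$$

By (17), the case $j=0$ holds if
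$$bL_0\ge\log\big(2^{d/p}b^{-1}Ms_0^{-d}\big).$$
The left side equals $A\Lambda/(4(p-1))$. Since $\log(1/T)\le\Lambda/(p-1)$, the right side is at most $C(\Lambda+\log A)$. So a large $A=A(\Omega,K,q)$ works, and (23) is proved.

Taking $j=J$, we find that $u_k$ is $(L_0+7,\,4^{-J})$-flat, and $4^{-J}<8h/T$. Now (18) gives
$$K(\nabla u_k)\le C(L_0+1/T)\le CT^{-p}.$$
The Lipschitz bound follows from (3), since $p/q=p-1$. ∎

## 6. Sharpness

Assume $0\in\Omega^\circ$.

**Proposition 10.** Let $K=|\xi|^q/q$ with $q>1$. On every $\Omega$, and for every $F\in\mathcal F$, the right sides in Theorem 1 with $\tau_0=0$ cannot be lowered. The same is true for the corresponding bounds in Corollary 3.

*Proof.* Extend $\Pi$ to finite measures by 1-homogeneity. We use the order preservation $g\le g'\Rightarrow\Pi g\le\Pi g'$, which holds for this cost by [4, Theorem 2.3], as a consequence of [12].

Let $\tau>h$ and $\theta=1-h/\tau$. By convexity,
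$$\tau c(x/\tau)\le hc\big((x-y)/h\big)+\theta\tau\,c\big(y/(\theta\tau)\big),$$
with equality at $y=\theta x$. The map $x\mapsto\theta x$ sends $G_\tau1_\Omega$ to $G_{\theta^q\tau}1_{\theta\Omega}$. Identity (6) therefore shows that
$$\Pi\big(G_{\theta^q\tau}1_{\theta\Omega}\big)=G_\tau1_\Omega.$$

For $\rho_0=\delta_0$, the density $\rho_1$ is the normalized restriction of $G_h$ to $\Omega$. By induction, $\rho_k\ge G_{\tau_k}$ on $\Omega$ for all $k\ge1$.

Put $\tilde\rho(x)=\tau_k^{d/q}\rho_k(\tau_k^{1/q}x)$. It has mass one and dominates $G_1$ on $\tau_k^{-1/q}\Omega$. So $\tilde\rho\to G_1$ in $L^1(\mathbb R^d)$ as $kh\to0$. Lower semicontinuity on each ball gives
$$\liminf_{kh\to0}I_{F((\tau_kK)^{1/q})}(\rho_k)\ge\int_{\mathbb R^d}F\big(K(\nabla\log G_1)^{1/q}\big)\,dG_1=\mathbb E\,F(Y^{1/q}).$$
This proves that (c) is sharp. For this $K$, (a) and (b) are special cases of (c).

In continuous time, start from the normalized restriction of $G_{t^2}$. The same induction gives $\rho(t)\ge G_{t^2+qt}$ on $\Omega$. Rescale by $(qt)^{1/q}$ and let $t\to0$. ∎

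The exponent in Theorem 2 is optimal for power costs: for $\rho_0=\delta_0$ we have $K(\nabla\log\rho_1)=|x/h|^p/q$.

For the relativistic cost and $\rho_0=\delta_0$, the density $\rho_k$ is supported in $\overline B_{kh}$. So the conclusion of Theorem 2 can fail when (A) holds only with $q=1$. Moreover, if $\overline B_{kh}\subset\Omega^\circ$, then
$$d=\int\rho_k\operatorname{div}x\,dx\le kh\,|D\rho_k|(\Omega^\circ).$$
Thus (5) is exact up to the additive constant $1$.
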